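# Short proofs of the universality and Hermite interpolation theorems for noncommutative germs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klep, Vinnikov and Volčič proved two main theorems on germs of free noncommutative (nc) functions. At a scalar point, the meromorphic germs form the universal skew field of fractions of the formal, analytic or uniformly analytic germs, and inner rank is computed by matrix evaluations. At semisimple matrix points, finitely many differentials can be interpolated by a polynomial. We give short elementary proofs of both. The first constructs a minimal factorization directly from a block triangular evaluation. The second reads the interpolating polynomial off a regular representation, and gives a sharp degree bound.

## 1. The theorems

Let $k$ be an infinite field and let $x=(x_1,\dots,x_g)$ be noncommuting variables. Rings and homomorphisms are unital.

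### Meromorphic germs

The left and right *shifts* of $f\in k\langle\!\langle x\rangle\!\rangle$ are defined by
$$f=f(0)+\sum_j x_j(\partial_jf)=f(0)+\sum_j(\partial'_jf)x_j .$$
Call an algebra $k\langle x\rangle\subseteq\mathcal O\subseteq k\langle\!\langle x\rangle\!\rangle$ a *germ algebra* if it is closed under all shifts and under inverting elements with nonzero constant term. Examples are $k\langle\!\langle x\rangle\!\rangle$ and the algebras $\mathcal O^{\rm a}_0$, $\mathcal O^{\rm ua}_0$ of analytic and uniformly analytic germs (Section 4).

The *inner rank* $\rho(A)$ of a matrix over $\mathcal O$ is the least $q$ such that $A=BC$ over $\mathcal O$, where $C$ has $q$ rows. Let $\Xi^n$ be the $g$-tuple of generic $n\times n$ matrices. Their entries $\xi$ are independent commuting variables. We regard evaluation at $\Xi^n$ as a homomorphism from $\mathcal O$ to matrices over the fraction field of $k[[\xi]]$.

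An *expression* is a formula built from elements of $\mathcal O$ by sums, products and inverses. It is *defined* under a homomorphism if all the required inverses exist. Among expressions defined at some $\Xi^n$, put $m\sim m'$ if $m(\Xi^n)=m'(\Xi^n)$ whenever both are defined. The classes are the *meromorphic germs*, and $\mathcal M$ denotes the set of them.

A skew field containing and generated by $\mathcal O$ is its *universal skew field of fractions* if every homomorphism from $\mathcal O$ to a skew field extends to an intermediate subring, in such a way that the kernel is the set of nonunits of that subring. A ring is *stably finite* if $BC=I$ implies $CB=I$ for square matrices over it.

**Theorem 1.** *Let $\mathcal O$ be a germ algebra.*

- **(a)** *Every matrix $A$ over $\mathcal O$ satisfies $\rho(A)=\max_n\frac1n\operatorname{rk}A(\Xi^n)$.*
- **(b)** *$\mathcal M$ is the universal skew field of fractions of $\mathcal O$. In particular, $\mathcal O$ is a domain.*
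- **(c)** *An expression is zero or undefined at every $\Xi^n$ if and only if it is zero or undefined under every homomorphism from $\mathcal O$ to a stably finite ring.*

### Interpolation

A point $Y\in M_s(k)^g$ is *semisimple* if it is similar to a direct sum of irreducible points. Semisimple points are *separated* if no two of them have similar irreducible summands.

For a polynomial or nc function $f$, the differential $\Delta_Y^\ell f(Z^1,\dots,Z^\ell)$ is the upper right block of the value of $f$ at the block bidiagonal tuple with diagonal $Y,\dots,Y$ and superdiagonal $Z^1,\dots,Z^\ell$.

For an $\ell$-linear map $f_\ell:(M_s(k)^g)^\ell\to M_s(k)$, a matrix $S\in M_s(k)$ and $0\le j\le\ell$, put
$$d_jf_\ell(Z^1,\dots,Z^j,S,Z^{j+1},\dots,Z^\ell)=f_\ell(\dots,Z^jS,Z^{j+1},\dots)-f_\ell(\dots,Z^j,SZ^{j+1},\dots).$$
For $j=0$ the first term means $Sf_\ell(Z^1,\dots,Z^\ell)$. For $j=\ell$ the second means $f_\ell(Z^1,\dots,Z^\ell)S$. The *truncated canonical intertwining conditions* $\mathrm{IC}_L(Y)$ on $(f_0,\dots,f_L)$ are:

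- **(I1)** $d_jf_\ell(\dots,Z^j,S,Z^{j+1},\dots)=f_{\ell+1}(\dots,Z^j,[S,Y],Z^{j+1},\dots)$ for $0\le j\le\ell<L$.
- **(I2)** $d_jf_L(\dots,Z^j,S,Z^{j+1},\dots)=0$ for $0\le j\le L$, whenever $[S,Y]=0$.

**Theorem 2.** *Let $Y^i\in M_{s_i}(k)^g$, $1\le i\le h$, be separated semisimple points, and let $(f^i_0,\dots,f^i_L)$ satisfy $\mathrm{IC}_L(Y^i)$. Then there is $p\in k\langle x\rangle$ with $\Delta^\ell_{Y^i}p=f^i_\ell$ for all $i$ and all $\ell\le L$.*

*If the words of length less than $\delta$ in $Y^1\oplus\dots\oplus Y^h$ span the algebra generated by this tuple, one can take $\deg p<\delta(L+1)$.*

By dimension, $\delta=\sum s_i^2$ is always allowed. For $g=1$ and $h$ distinct scalars we can take $\delta=h$, which gives the optimal bound of classical Hermite interpolation.

### Previous work and what is new

In characteristic zero, Theorem 1 for the three algebras named above is due to Klep, Vinnikov and Volčič [KVV, Theorems A, B, 3.8 and Corollary 5.4]. It extends theorems of Amitsur [A] and Cohn [C] on rational identities. Their proof first obtains an abstract universal skew field from Cohn's theory of semifirs. It identifies this field with $\mathcal M$ using Posner's theorem, trace identities, and a second universal skew field with coefficients in a completed generic division algebra. The analytic cases use Cohn's total inertia theorem, and the rank formula comes last.

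Theorem 2 is [KVV, Theorem 6.12], where the degree bound is $2N\log_2N+4N-4$ with $N=L(L+1)g\sum s_i^3$. That proof uses bimodule decompositions, the double centralizer and Skolem–Noether theorems, the Brešar–Šemrl theorem on locally linearly dependent operators, and two inductions on the order.

Augat, Martin and Shamovich [AMS] later treated functions on balls by proving that their rings embed in the germ algebras with inner rank preserved. See [AMST] for applications. I know of no proofs of the two theorems other than those in [KVV].

What is new here is the two proofs, which use none of the tools just listed, together with the degree bound and the extension to arbitrary germ algebras over infinite fields. We prove the rank formula first, and universality follows quickly. The key new step is Lemma 4. Both proofs use only basic algebra. Foundational facts from [KV] are cited only to translate the theorems into statements about functions. We do not revisit the further results of [KVV] on concomitants, nilpotent germs and isomorphism types.

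Several ingredients are known, and are proved here for completeness. Lemma 3 is Amitsur's cyclic algebra argument, in the form of the regularity lemma of [IQS]. Perturbing a point of maximal rank is a familiar idea for linear matrices and quivers [CB, IQS]. Lemma 5 is in the spirit of Cohn's inertia theorem. Section 3 uses the standard linearization of expressions [C, HMS], as does [KVV]. Lemma 8 adapts the proof of Yoneda's lemma.

## 2. The rank formula

Fix $A\in\mathcal O^{d\times e}$. A *formal point* of size $n$ is a $g$-tuple of $n\times n$ matrices whose entries are commutative power series over $k$, in any finite set of variables, without constant term. Ranks and kernels are taken over the fraction field. Every formal point $X$ of size $n$ is a specialization of $\Xi^n$, so $\operatorname{rk}A(X)\le\operatorname{rk}A(\Xi^n)$.

**Lemma 3.** *The rank of $A(\Xi^n)$ is divisible by $n$. It equals the rank of $A(tX)$ over $k((t))$ for some $X\in M_n(k)^g$.*

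*Proof.* Let $K\supseteq k$ be a field, and let $D$ be a $k$-subspace of $M_n(K)$ that contains a $K$-basis. Take a largest nonzero minor of $A(\Xi^n)$ and a nonzero homogeneous component of it. Since $k$ is infinite, this polynomial is nonzero at some $X\in D^g$. Then $\operatorname{rk}A(tX)=\operatorname{rk}A(\Xi^n)$. The choice $K=k$, $D=M_n(k)$ gives the second assertion.

If $D$ is a division algebra, then $A(tX)$ is a $d\times e$ matrix over the division subring $D((t))$ of $M_n(K((t)))$. By Gaussian elimination its rank is a multiple of $n$.

To find such a $D$, let $\sigma$ cyclically permute the variables of $E=k(y_1,\dots,y_n)$. For $c\in E$ put $\hat c=\operatorname{diag}(c,\sigma c,\dots,\sigma^{n-1}c)$, and let $\Pi$ be the cyclic permutation matrix with $\Pi\hat c=\widehat{\sigma c}\,\Pi$. Take $K=E((z))$, and let $D$ be the ring of Laurent series $\sum_{i\ge i_0}\hat c_i\Pi^iz^i$. A nonzero element is inverted by factoring out its lowest term and summing a geometric series. By Vandermonde's determinant, the elements $\hat y_1^{\,a}\Pi^bz^b$ with $0\le a,b<n$ form a $K$-basis of $M_n(K)$. ∎

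Thus $r=\max_n\frac1n\operatorname{rk}A(\Xi^n)$ exists and is an integer. Evaluating a factorization gives $r\le\rho(A)$. We must factor $A$ through $r$ rows.

Call a formal point $Y$ of size $n$ *regular* if $\operatorname{rk}A(Y)=rn$. Put
$$W=\{a\in\mathcal O^{1\times e}:\ a(Y)\ker A(Y)=0\text{ for every regular }Y\},$$
$$W_0=\sum_jx_jW=\{a\in\mathcal O^{1\times e}:\ a(0)=0\text{ and }\partial_ja\in W\text{ for all }j\}.$$
Then $W$ is a left $\mathcal O$-module containing the rows of $A$. Each $\ker A(Y)$ is spanned by vectors $v$ of power series, and for these $a\mapsto a(Y)v$ is adically continuous. So $W$, and hence $W_0$, is closed in the $(x)$-adic topology of $\mathcal O^{1\times e}$.

**Lemma 4.** $\dim_kW/W_0\le r$.

*Proof.* Let $a_0,\dots,a_r\in W$. By Lemma 3 there is a regular point $tX$ with $X\in M_n(k)^g$. The $(r+1)n$ rows of the matrices $a_i(tX)$ lie in the row space of $A(tX)$, which has dimension $rn$. So there is a nontrivial relation
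$$\sum_iu_i\,a_i(tX)=0,\qquad u_i\in k[[t]]^{1\times n}.\tag{1}$$
After dividing by a power of $t$, we may assume that some $u_i(0)\ne0$. Choose a column $\gamma\in k^n$ such that the scalars $\lambda_i=u_i(0)\gamma$ are not all zero. We show that $a=\sum\lambda_ia_i$ lies in $W_0$.

Setting $t=0$ in (1) gives $a(0)=0$. It remains to show that $\partial_ja\in W$.

Let $Y$ be regular of size $n'$, and let $v\in\ker A(Y)$ be a vector of power series. Rename their variables so that $t$ and $\tau$ do not occur among them. For $Z\in(k^{n\times n'})^g$ consider the formal point
$$T=\begin{pmatrix}tX&\tau Z\\0&Y\end{pmatrix}.$$
After the usual permutation of rows and columns, each matrix $B$ over $\mathcal O$ has value
$$B(T)=\begin{pmatrix}B(tX)&B^\sharp\\0&B(Y)\end{pmatrix}.$$
Hence $\operatorname{rk}A(T)\ge rn+rn'$, and the maximality of $r$ forces $T$ to be regular.

The projection $\ker A(T)\to\ker A(Y)$ has kernel $\ker A(tX)$. These three spaces have dimensions $(e-r)(n+n')$, $(e-r)n'$ and $(e-r)n$, so the projection is onto. Lift $v$ to $(v',v)\in\ker A(T)$. Since $a_i\in W$,
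$$a_i(tX)v'+a_i^\sharp v=0 .$$
Multiply by $u_i$ and sum. By (1), the terms with $v'$ cancel, leaving
$$\sum_iu_i\,a_i^\sharp v=0 .$$

This is an identity of power series, so we may set $t=0$. At $t=0$, the upper right block of a word $x_jw$ evaluated at $T$ is $\tau Z_jw(Y)$. Therefore
$$\sum_{i,j}u_i(0)\,Z_j\,(\partial_ja_i)(Y)\,v=0 .$$
Fix $j$, take $Z_j=\gamma\eta$ with $\eta\in k^{1\times n'}$ arbitrary, and let the other components of $Z$ be zero. We obtain $\eta\,(\partial_ja)(Y)v=0$. Thus $\partial_ja\in W$. ∎

Choose $c_1,\dots,c_q\in W$ representing a basis of $W/W_0$, and let $C$ be the matrix with these rows.

**Lemma 5.** *Every $a\in W$ equals $bC$ for some $b\in\mathcal O^{1\times q}$.*

*Proof.* Write $a=\beta C+\sum x_ja_j$ with $\beta\in k^{1\times q}$ and $a_j\in W$. Do the same for each $a_j$, and continue. In the limit, $a=bC$ with $b$ a row of formal series. If $\mathcal O=k\langle\!\langle x\rangle\!\rangle$, we are done. In general we find a formula for $b$.

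Let $J_N$ be the space of formal rows with no terms of degree at most $N$. Since $W_0$ is closed, the decreasing finite-dimensional spaces $\operatorname{span}_k(c_1,\dots,c_q)\cap(W_0+J_N)$ have zero intersection. So one of them is zero. For that $N$ there is a linear map
$$\varphi:k\langle\!\langle x\rangle\!\rangle^{1\times e}\to k^{1\times q}$$
that kills $W_0+J_N$ and sends $c_1,\dots,c_q$ to the standard basis.

Write $f_w$ for the coefficient of a word $w$ in a row $f$. Then $\varphi(f)=\sum_{|v|\le N}f_vM_v$ for some scalar matrices $M_v$. Define the continuous linear map
$$\Phi(f)=\sum_{|v|\le N}\Big(\sum_wf_{wv}\,w\Big)M_v .$$
The inner sums are iterated right shifts, so $\Phi$ maps $\mathcal O^{1\times e}$ into $\mathcal O^{1\times q}$. Comparing coefficients gives
$$\Phi(f)(0)=\varphi(f),\qquad \Phi(x_jf)=\varphi(x_jf)+x_j\Phi(f).$$
For $f\in W$ we have $\varphi(x_jf)=0$. Hence $\Phi(wc_i)=w\Phi(c_i)$ for all words $w$. By continuity, $\Phi(bC)=bG$, where $G\in\mathcal O^{q\times q}$ has rows $\Phi(c_i)$.

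Since $G(0)=I$, Gaussian elimination inverts $G$ over $\mathcal O$. Thus $b=\Phi(a)G^{-1}\in\mathcal O^{1\times q}$. ∎

Applying Lemma 5 to the rows of $A$ gives $A=BC$. By Lemma 4, $\rho(A)\le q\le r$. This proves Theorem 1(a).

## 3. Universality

Each expression $m$ has a *linearization*: a row $u$, a square matrix $Q$ and a column $v$ over $\mathcal O$ such that, whenever $m$ is defined under a homomorphism $\psi$, the matrix $\psi(Q)$ is invertible and
$$\psi(m)=\psi(u)\psi(Q)^{-1}\psi(v).$$
For $f\in\mathcal O$ take $(1,1,f)$. For sums, products and inverses take, respectively,
$$\left((u_1\ u_2),\begin{pmatrix}Q_1&0\\0&Q_2\end{pmatrix},\binom{v_1}{v_2}\right),\quad
\left((u_1\ 0),\begin{pmatrix}Q_1&-v_1u_2\\0&Q_2\end{pmatrix},\binom0{v_2}\right),\quad
\left((0\ \ {-1}),\widetilde Q,\binom01\right),$$
where $\widetilde Q=\begin{pmatrix}Q&v\\u&0\end{pmatrix}$. If $Q$ has size $d$ and $\psi(m)$ is defined, invertible row and column operations transform
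$$\psi(\widetilde Q)\quad\text{into}\quad I_d\oplus\psi(m).\tag{2}$$

Say that a property of $n$ holds *eventually* if it holds for all multiples of some positive integer.

**Lemma 6.** *Let $\psi$ be a homomorphism from $\mathcal O$ to a nonzero stably finite ring. If $\psi(m)$ is defined, then $m(\Xi^n)$ is eventually defined. If also $\psi(m)\ne0$, then $m(\Xi^n)$ is eventually invertible.*

*Proof.* Induct on $m$. The first assertion follows from the two assertions for its subexpressions, since units are nonzero.

For the second, suppose that $\rho(\widetilde Q)\le d$. By (2),
$$I_d\oplus\psi(m)=\binom{B_1}{B_2}(C_1\ \ C_2)$$
with $B_1,C_1$ of size $d\times d$. As $B_1C_1=I$, stable finiteness makes $C_1$ invertible. Then $B_2C_1=0$ gives $B_2=0$, so $\psi(m)=B_2C_2=0$, a contradiction.

Thus $\rho(\widetilde Q)=d+1$. By Theorem 1(a), $\widetilde Q(\Xi^n)$ is invertible for some $n$. The same holds for all multiples of $n$, because $\Xi^n\oplus\dots\oplus\Xi^n$ is a formal point. Now apply (2) to these evaluations. ∎

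*Proof of Theorem 1(b) and (c).* Matrix rings over a field are stably finite. Together with Lemma 6, this gives (c).

Apply Lemma 6 to the evaluations at the $\Xi^n$ themselves. An expression defined at some $\Xi^n$ is then eventually defined. It is either zero wherever defined or eventually invertible. Consequently $m\sim m'$ if and only if $m(\Xi^n)=m'(\Xi^n)$ eventually. So $\sim$ is an equivalence relation compatible with the operations, and $\mathcal M$ is a skew field generated by the image of $\mathcal O$. A nonzero element of $\mathcal O$ has inner rank one, so $\mathcal O\to\mathcal M$ is injective by (a).

Let $\psi$ map $\mathcal O$ to a skew field. By Lemma 6, the expressions defined under $\psi$ represent elements of $\mathcal M$. These elements form a subring $\mathcal M_\psi\supseteq\mathcal O$. By (c), $[m]\mapsto\psi(m)$ is a well-defined homomorphism on it. If $\psi(m)\ne0$, then $m^{-1}$ is defined under $\psi$, so $[m]$ is a unit of $\mathcal M_\psi$. The kernel is therefore exactly the set of nonunits. ∎

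## 4. Analytic germs

We now translate Theorem 1 into the language of functions. Let $k=\mathbb C$. A translation moves any scalar point to $0$.

An *nc function* maps $g$-tuples of $n\times n$ matrices to $n\times n$ matrices, has a domain closed under direct sums, and respects direct sums and similarities. The algebra $\mathcal O_0^{\rm a}$ consists of germs of locally bounded nc functions on domains that contain $0$ and are open in each size. The algebra $\mathcal O_0^{\rm ua}$ consists of germs of bounded nc functions on balls $\max_j\|X_j\|<R$, with $R$ independent of the size.

Such a function is holomorphic in each size. Its Taylor series at $0$ in size $n$ is $f(\Xi^n)$ for a single series $f\in\mathbb C\langle\!\langle x\rangle\!\rangle$, which determines the germ [KV, Chapters 4 and 7].

Both algebras are germ algebras, as in [KVV, Lemmas 5.1 and 5.2]. If $f(0)\ne0$, then $f(X)^{-1}$ is a locally bounded nc function on the set where it exists. In the uniform case it is bounded on a smaller ball, since Schwarz's lemma gives $\|f(X)-f(0)I\|\le|f(0)|/2$ there.

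For the shifts, let $Z_j=I$, let the other components of $Z$ be zero, and consider the upper right blocks of
$$\frac1\varepsilon f\begin{pmatrix}0&\varepsilon Z\\0&X\end{pmatrix}\qquad\text{and}\qquad\frac1\varepsilon f\begin{pmatrix}X&\varepsilon Z\\0&0\end{pmatrix}.$$
For $X$ in the domain of $f$, these are defined for small $\varepsilon\neq0$. They are independent of $\varepsilon$ because $f$ respects similarities. They are locally bounded nc functions of $X$, with series $\partial_jf$ and $\partial'_jf$. If $f$ is bounded on the ball of radius $R$, taking $\varepsilon=R/2$ bounds them on the ball of radius $R/2$.

The minors of $A(\Xi^n)$ are the Taylor series of the minors of $A(X)$. By the identity theorem, Theorem 1(a) therefore says that
$$\rho(A)=\max\{\operatorname{rk}A(X)/n:\ n\ge1,\ X\in\Omega_n\}$$
for any connected open neighborhoods $\Omega_n$ of $0\in M_n(\mathbb C)^g$ in the domain of $A$. This is the local-global rank principle [KVV, Theorem B].

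Likewise, by induction on an expression $m$, the value $m(\Xi^n)$ is defined exactly when $m$ is defined somewhere on such an $\Omega_n$. It is then the germ at $0$ of the meromorphic function $X\mapsto m(X)$. So $\mathcal M$ is the skew field of (uniformly) meromorphic germs of [KVV].

## 5. Hermite interpolation

This section is independent of Sections 2–4. Write $P=k\langle x\rangle$. We use the following observation about an ideal $I$ of $P$.

> $(*)$ If $P/I$ is spanned by words of length less than $\delta$, then $P/I^{L+1}$ is spanned by words of length less than $\delta(L+1)$.

Indeed, given words $w_0,\dots,w_L$ of length $\delta$, choose $q_i\equiv w_i\pmod I$ of degree less than $\delta$. The relation $(w_0-q_0)\cdots(w_L-q_L)\in I^{L+1}$ lowers the degree of any word beginning with $w_0\cdots w_L$.

First fix one semisimple point $Y\in M_s(k)^g$ and a sequence $(f_0,\dots,f_L)$ satisfying $\mathrm{IC}_L(Y)$. All block matrices below have $s\times s$ blocks.

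A *flag* is a tuple $X=(Y\oplus\dots\oplus Y)+N$, together with a *level* $\nu(a)\in\{0,\dots,L\}$ for each block index $a$, such that $N$ raises levels:
$$N_{ab}=0\quad\text{unless }\nu(a)>\nu(b).$$
A *morphism* of flags $X'\to X$ is a block matrix $S$ with $XS=SX'$ that does not lower levels, meaning that $S_{ab}=0$ unless $\nu(a)\ge\nu(b)$.

Extend multilinear maps to block matrices by the rule for matrix products:
$$f_\ell(Z^1,\dots,Z^\ell)_{ab}=\sum_{c_1,\dots,c_{\ell-1}}f_\ell(Z^1_{ac_1},Z^2_{c_1c_2},\dots,Z^\ell_{c_{\ell-1}b}).$$
The constant $f_0$ acts block diagonally. The formula defining $d_jf_\ell$ and condition (I1) then hold for block matrices, with $[S,Y]$ taken blockwise. For a flag $X$, put
$$F(X)=\sum_{\ell=0}^Lf_\ell(N,\dots,N).$$

**Lemma 7.** *If $S:X'\to X$ is a morphism of flags, then $F(X)S=SF(X')$.*

*Proof.* The equation $XS=SX'$ says that $[S,Y]=NS-SN'$. Put $e_{-1}=0$ and
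$$e_\ell=\sum_{j=0}^\ell d_jf_\ell(\underbrace{N,\dots,N}_{j},S,N',\dots,N').$$
Expand, and pair the first term of summand $j$ with the second term of summand $j-1$. This gives
$$e_\ell=Sf_\ell(N',\dots,N')-f_\ell(N,\dots,N)S+\sum_{j=1}^\ell f_\ell(\underbrace{N,\dots,N}_{j-1},NS-SN',N',\dots,N').$$
By (I1), the last sum is $e_{\ell-1}$. Summing over $\ell$ gives $SF(X')-F(X)S=e_L$.

Each term in a block of $e_L$ involves $L$ blocks of $N$ or $N'$ and one block $S_{ab}$, along a chain of indices. Each of those $L$ blocks raises the level, and levels range only from $0$ to $L$. So the term vanishes unless $\nu(a)=\nu(b)$. In that case $[S_{ab},Y]=(NS-SN')_{ab}=0$, and the term vanishes by (I2). ∎

**Lemma 8.** *There is $p\in P$ with $F(X)=p(X)$ for every flag $X$.*

*Proof.* Let $V=k^s$ be the $P$-module given by $Y$, and let $I$ be its annihilator. Elements of $I$ raise levels on every flag, so $I^{L+1}$ acts as zero.

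The module $P/I$ embeds in $M_s(k)=V^s$, and $V$ is semisimple. Hence every finite-dimensional $P/I$-module is a direct summand of some $V^n$. The modules $I^j/I^{j+1}$ are finite-dimensional by $(*)$. So we can choose $P$-modules $K_j$ with $I^j/I^{j+1}\oplus K_j\cong V^{n_j}$ for $0\le j\le L$. Set
$$U_j=I^j/I^{L+1}\oplus K_j\oplus\dots\oplus K_L,\qquad U_{L+1}=0,$$
where $I^0=P$. Then $U_j/U_{j+1}\cong V^{n_j}$. Lift the standard basis of this quotient to $U_j$ and give it level $j$. In the resulting basis of $U_0$, the variables act by a flag $X'$.

Let $u=(1,0,\dots,0)\in U_0$. Choose $p\in P$ representing the first component of $F(X')u$, which lies in $P/I^{L+1}$.

Let $X$ be any flag and $v$ any vector on which it acts. The map
$$S:(q+I^{L+1},\kappa_0,\dots,\kappa_L)\longmapsto q(X)v$$
is well defined and $P$-linear. It sends $U_j$ into levels at least $j$, so it is a morphism $X'\to X$. By Lemma 7,
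$$F(X)v=F(X)Su=SF(X')u=p(X)v.\qquad∎$$

*Proof of Theorem 2.* The bidiagonal tuple with diagonal $Y,\dots,Y$ and superdiagonal $Z^1,\dots,Z^L$ is a flag, with levels $L,L-1,\dots,0$. Comparing the first block rows in $F(X)=p(X)$ gives $f_\ell=\Delta_Y^\ell p$ for all $\ell\le L$. These differentials depend only on $p$ modulo $I^{L+1}$.

Thus each $Y^i$ has an interpolating polynomial $p_i$. Let $I_i$ be the vanishing ideal of $Y^i$. For $i\ne j$ we have $I_i+I_j=P$, since a simple module over $P/(I_i+I_j)$ would be a common irreducible summand of $Y^i$ and $Y^j$. So the ideals $I_i^{L+1}$ are also pairwise comaximal. The Chinese remainder theorem gives $p$ with $p\equiv p_i\pmod{I_i^{L+1}}$ for all $i$.

Finally, reduce $p$ modulo $(\bigcap_iI_i)^{L+1}$. By $(*)$, we can arrange that $\deg p<\delta(L+1)$. ∎

Theorem 2 includes interpolation of an nc function at any finite set of semisimple points, separated or not [KVV, Theorem D]. The differentials of an nc function satisfy $\mathrm{IC}_L$ [KV, Remark 4.3]. Apply Theorem 2 with $h=1$ to the direct sum of the points, and restrict the differentials to block diagonal arguments.

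## References

[A] S. A. Amitsur, *Rational identities and applications to algebra and geometry*, J. Algebra 3 (1966), 304–359.

[AMS] M. L. Augat, R. T. W. Martin, E. Shamovich, *Rings of non-commutative functions and their fields of fractions*, arXiv:2509.21270.

[AMST] M. L. Augat, R. T. W. Martin, E. Shamovich, M. Tornes, *Skew fields of non-commutative meromorphic functions affiliated to finite operator algebras*, arXiv:2610.21004.

[C] P. M. Cohn, *Free Ideal Rings and Localization in General Rings*, Cambridge University Press, 2006.

[CB] W. Crawley-Boevey, *On homomorphisms from a fixed representation to a general representation of a quiver*, Trans. Amer. Math. Soc. 348 (1996), 1909–1919.

[HMS] J. W. Helton, T. Mai, R. Speicher, *Applications of realizations (aka linearizations) to free probability*, J. Funct. Anal. 274 (2018), 1–79.

[IQS] G. Ivanyos, Y. Qiao, K. V. Subrahmanyam, *Non-commutative Edmonds' problem and matrix semi-invariants*, Comput. Complexity 26 (2017), 717–763.

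[KV] D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, *Foundations of Free Noncommutative Function Theory*, Math. Surveys Monogr. 199, Amer. Math. Soc., 2014.

[KVV] I. Klep, V. Vinnikov, J. Volčič, *Local theory of free noncommutative functions: germs, meromorphic functions and Hermite interpolation*, arXiv:1905.13303.
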